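\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Ai}{\mathbf{A}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OA}{\mathcal{O}A}
\newcommand{\OB}{\mathcal{O}B}
\newcommand{\Acr}{A_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\tr}{\operatorname{tr}}
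\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{Wach modules of log-crystalline representations via a splitting of $A_{\inf}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a small affine algebra over the Witt vectors of a perfect field, with a horizontal log-structure. Abhinandan and Benois proved that lattices in log-crystalline representations of the logarithmic fundamental group of $R[1/p]$ are equivalent to Wach modules. We give a short, direct proof. The Wach module is defined as an intersection, and its elements are produced by applying a linear retraction $A_{\inf}\to R[[q-1]]$ to the periods of the representation. No previously known case of the equivalence is used.
\end{abstract}

\maketitle

\section{Introduction}

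\subsection{Crystalline representations and Wach modules}

Fontaine conjectured in \cite{Fon90} that crystalline representations of an absolutely unramified local field have finite height. The work of Wach, Colmez and Berger \cite{Wac,Col99,Ber} proved this and classified lattices in such representations by Wach modules. Abhinandan extended the classification to imperfect residue fields \cite{Abh1} and to small affine algebras \cite{Abh2}. Recently Abhinandan and Benois \cite{AB} allowed ramification along a horizontal normal crossings divisor.

\subsubsection{The objective of this paper}
Each of these generalisations builds on the one before it. Our purpose is to prove the theorem of \cite{AB} directly, in its full generality and for every prime $p$. The inputs are Abhyankar's lemma, almost purity and tilting, Katz's theorem on unit-root Frobenius modules, and basic facts about Fontaine's rings. They are stated in Section~\ref{ss:quoted}.

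\subsection{Main result}

Let $\kappa$ be a perfect field of characteristic $p$ and $O_F=W(\kappa)$. Let $R$ be a $p$-adically completed \'etale algebra over $O_F\langle x_1^{\pm1},\dots,x_a^{\pm1},x_{a+1},\dots,x_d\rangle$ with connected special fibre. Let $\Rb$ be the integral closure of $R$ in the maximal extension of $\Fr(R)$ unramified outside $p\,x_{a+1}\cdots x_d=0$. Its Galois group $G=G_R$ is the logarithmic fundamental group of $R[1/p]$. Adjoining the $p$-power roots of $1$ and of the $x_i$ cuts out a quotient $\Gamma=\Gamma_R$ of $G$. The ring $A=A_R^+=R[[\mu]]$, with $\mu=q-1$, is a $(\varphi,\Gamma)$-stable subring of $\Ai=A_{\inf}(\Rb)$. Put $\At=W(\Rb^\flat[1/\mu])$ and $[p]_q=\varphi(\mu)/\mu$.

\begin{defi}[{\cite[Definition 1.4]{AB}}]\label{d:wach}
A \emph{Wach module} is a finitely generated $A$-module $N$ such that:
\begin{enumerate}
\item both $\{p,\mu\}$ and $\{\mu,p\}$ are $N$-regular sequences;
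\item $\Gamma$ acts semilinearly on $N$, and trivially on $N/\mu N$;
\item a $\Gamma$-equivariant linear isomorphism $\varphi_N\colon(\varphi^*N)[1/[p]_q]\iso N[1/[p]_q]$ is given.
\end{enumerate}
\end{defi}

Log-crystalline representations are recalled in Definition~\ref{d:logcris}. We reprove \cite[Theorem 1.12]{AB}:

\begin{thm}[Section \ref{ss:equiv}]\label{t:main}
The functor $N\mapsto T(N)=(\At\otimes_AN)^{\varphi=1}$ is an equivalence from Wach modules to finite free $\Z_p$-representations $T$ of $G$ such that $T[1/p]$ is log-crystalline. A quasi-inverse is
\begin{equation}\label{e:N}
N(T)=\big(R[1/p][[\mu]]\otimes_RD\big)\cap\big(\Ai[1/\mu]\otimes_{\Z_p}T\big),\qquad D=\mathcal{O}D_{\textup{log-cris}}(T[1/p]).
\end{equation}
\end{thm}

The intersection is taken in $\Ai[1/p]^\wedge_\mu[1/\mu]\otimes T$.

\subsubsection{The idea of the proof}
The difficulty is to show that \eqref{e:N} is large enough. Almost purity gives an $A$-linear retraction $\rho$ onto $A$ of a subring of $\Ai$ which is large enough to accommodate the periods of $T$. Write $e\in T$ as $\sum b_jd_j$ with $d_j\in D$. We show that $\sum\rho(b_j)d_j$ lies in $N(T)[1/p\mu]$.

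For this we expand that element along the divisors $q^{p^n}=1$. As $\varphi(e)=e$, the $n$-th expansion is obtained from the \emph{same} periods $b_j$ by using $\varphi^{-n}\rho\varphi^n$ in place of $\rho$. All these maps are integral, so the denominators are bounded independently of $n$. The expansions then converge in $\Ai[1/p\mu]\otimes T$, because $\Ai$ is complete. This is Proposition~\ref{p:key}.

\subsection{Relation to previous works}

The proof in \cite{AB} first constructs $(\varphi,\Gamma)$-modules over a tame cover of $R$, using the decompletion theory of Kedlaya--Liu. It then applies the main theorem of \cite{Abh2} away from the divisor, glues the two modules, and descends from the tame cover by means of auxiliary divided power rings. The theorem of \cite{Abh2} depends in turn on \cite{Abh1} and on the classical case. None of these steps occurs below, so the cases $a=d$ and $d=0$ are reproved along the way. The divisor matters only in the construction of $\rho$. We do not revisit the other results of \cite{AB}, such as the classification of all representations of $G$.

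Several ingredients have precedents. Decompletion by linear projections goes back to Tate's normalised traces \cite{Tat}, and was carried over to period rings in \cite{Col98,CC}. Kedlaya \cite[\S3]{Ked} descends from an extended Robba ring with the help of a linear splitting. Recovering a bounded function from uniformly bounded expansions at roots of unity is the order zero case of the interpolation of Amice--V\'elu \cite{AV}. The arguments of Section~\ref{s:wach} are variants of those in \cite[\S4]{BMS}, \cite{DLMS} and \cite{Abh2}. Proposition~\ref{p:converse} uses Dwork's trick, and follows the usual plan of finding $\Gamma$-invariants near $q=1$ and spreading them by Frobenius, as in \cite{Wac,Abh2}. What is new here is the use of these ideas in Proposition~\ref{p:key} and the resulting proof of \eqref{e:N}.

In the prismatic setting, Guo \cite{Guo} gives a different closed formula for the modules attached to a crystalline local system, and analyses it through a purity theorem. Pentland \cite{Pen} studies Laurent crystals and $(\varphi,\Gamma)$-modules for horizontal divisors. We use neither work.

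\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{s:prelim} constructs the retraction. Section~\ref{s:wach} attaches a representation to a Wach module, and Section~\ref{s:logcris} introduces the period rings. Theorem~\ref{t:main} is proved in Section~\ref{s:main}. The appendix verifies the standard description of the Galois invariants of the log-crystalline period ring, so that only definitions are taken from \cite{AB}.

\section{Preliminaries}\label{s:prelim}

\subsection{Towers and perfect period rings}\label{ss:rings}

The rings $R$ and $R/p$ are regular noetherian domains. The Frobenius lift $\varphi$ of $R$ with $\varphi(x_i)=x_i^p$ makes $R$ free over $\varphi(R)$. Fix compatible roots, and put
\[
R_n=R[\zeta_{p^n},x_1^{1/p^n},\dots,x_d^{1/p^n}],\qquad R_\infty=\textstyle\bigcup_nR_n,\qquad H=\ker(G\to\Gamma).
\]
Through $\varphi^n$ the ring $R_n$ is isomorphic to $R[\zeta_{p^n}]$. Hence it is regular, and for $n\geq1$ its only prime above $pR$ is $(\zeta_{p^n}-1)$. Let $\chi$ be the cyclotomic character, and define $\psi=(\psi_1,\dots,\psi_d)$ by $g(x_i^{1/p^n})=\zeta_{p^n}^{\psi_i(g)}x_i^{1/p^n}$. Then $(\psi,\chi)$ identifies $\Gamma$ with $\Z_p^d\rtimes\Z_p^\times$.

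For a $p$-torsion free $R_\infty$-algebra $P$ with perfectoid completion $\widehat P$, put $\Ai(P)=W(P^\flat)$. This ring contains
\[
q=[(1,\zeta_p,\dots)],\qquad\mu=q-1,\qquad\mu_n=\varphi^n(\mu),\qquad\xi=\mu/\mu_{-1}.
\]
It is $(p,\mu)$-adically complete, and $\theta\colon\Ai(P)/\xi\iso\widehat P$. Let $\BdR^+(P)$ be the $\xi$-adic completion of $\Ai(P)[1/p]$, and $\BdR(P)=\BdR^+(P)[1/\xi]$. We abbreviate $\Ai=\Ai(\Rb)$, $\Et=\Rb^\flat[1/\mu]$ and $\At=W(\Et)$.

By \'etaleness there is a unique $O_F$-algebra map $\iota\colon R\to\Ai(R_\infty)$ such that $\iota(x_i)=[x_i^\flat]$ and $\theta\iota$ is the inclusion. It embeds $A=R[[\mu]]$ in $\Ai(R_\infty)$. \emph{Every $A$-algebra is regarded as an $R$-algebra through $\iota$}, unless stated otherwise. Put $E=A[1/\mu]/p$ and $\Bh=R[1/p][[\mu]]$.

The $A$-module $\varphi^{-n}(A)$ is free on the monomials $q^{\alpha_0}\prod[x_i^\flat]^{\alpha_i}$ with $\alpha_i\in p^{-n}\Z\cap[0,1)$. For $n\geq1$ the map $\theta$ identifies $\varphi^{-n}(A)/\xi$ with $R_n$. Reducing modulo the regular sequence $(p,\xi)$, we see that
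\begin{equation}\label{e:basis}
\Ai(R_\infty)\text{ is the $(p,\mu)$-adic completion of the free $A$-module }\textstyle\bigcup_n\varphi^{-n}(A).
\end{equation}

Let $O_L$ be the $p$-adic completion of $R_{(p)}$, let $L=O_L[1/p]$, and let $C$ be a completed algebraic closure of $L$. Fix an $R$-embedding $\sigma\colon\Rb\to O_C$. It gives a map $G_L\to G$. For $g\in H$ put $\sigma_g=\sigma\circ g$. The completion $K\subset C$ of $L(x_1^{1/p^\infty},\dots,x_d^{1/p^\infty})$ has uniformiser $p$ and perfect residue field, and the $x_i$ are Teichm\"uller elements of $O_K$. The canonical map $O_K\to\Ai(O_C)$ therefore extends $\sigma\iota$.

\subsection{Results from the literature}\label{ss:quoted}

For $m$ prime to $p$ put $R_{\infty,m}=R_\infty[\zeta_m,x_1^{1/m},\dots,x_d^{1/m}]$. A \emph{finite layer} is the integral closure $P\subset\Rb$ of $R_\infty$ in a finite Galois extension of $\Fr(R_\infty)$ such that $P[1/p]$ is finite \'etale over some $R_{\infty,m}[1/p]$. A \emph{layer} is the union of an increasing sequence of finite layers.

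\begin{itemize}
\item[(Q1)] \emph{Abhyankar's lemma} \cite[XIII, 5.2]{SGA}. Every finite subset of $\Rb$ lies in a finite layer. Hence every countable subset lies in a layer.

\item[(Q2)] \emph{Almost purity} (\cite[\S2b]{Fal}, \cite[Theorem 7.9]{Sch}). For $P$ and $m$ as above, $\widehat P$ is perfectoid and the image of the trace $P\to R_{\infty,m}$ contains every $\zeta_{p^k}-1$. Consequently all layers, and $\Rb$, have perfectoid completion.

\item[(Q3)] \emph{Tilting} (\cite[Theorems 5.25 and 7.9]{Sch}, \cite[Proposition 5.4.53]{GR}). Base change and tilting identify the finite \'etale algebras over $E$, $R_\infty^\flat[1/\mu]$, $\widehat R_\infty[1/p]$ and $R_\infty[1/p]$. Thus every finite \'etale $E$-scheme $X$ splits over $\Et$, and $H$ is transitive on $X(\Et)$ if $X$ is connected.

\item[(Q4)] \emph{Katz's theorem} \cite[Proposition 4.1.1]{Kat}. Taking $\varphi$-fixed sections identifies finite projective $A[1/\mu]/p^n$-modules $M$ equipped with $\varphi^*M\iso M$ and \'etale sheaves of locally free $\Z/p^n$-modules of finite rank on $\operatorname{Spec}E$. Such an $M$ has a $\varphi$-fixed basis on a finite \'etale cover.

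\item[(Q5)] \emph{Fontaine's rings}. One has $C^{G_L}=L$ by \cite{Ax}. Write $\BdR=\BdR(O_C)$. By \cite{Fon94}, the map $\Acr(O_C)\to\BdR^+$ is injective and $\BdR^{G_K}=K$. Moreover, a de Rham representation $V$ of $G_K$ satisfies $\BdR^+\otimes V=\sum_k\xi^{-k}\BdR^+\otimes_K\Fil^kD_{\mathrm{dR}}(V)$.
\end{itemize}

\subsection{Localisation}

Congruences in our rings can be tested in $C$.

\begin{lem}\label{l:test}
Let $P$ be a layer or $\Rb$. Let $f$ be a product of elements taken from $\mu,\xi,\varphi(\xi),\varphi^2(\xi),\dots$.
\begin{enumerate}
\item The ring $\Ai(P)/f$ is $p$-torsion free and $p$-adically complete. The map $(\sigma_g)\colon\Ai(P)\to\prod_{g\in H}\Ai(O_C)$ is injective modulo $(p^n,f)$ for every $n$, and modulo $f$.
\item The ring $\Et$ embeds in $\prod_HC^\flat$, and $\Rb^\flat=\Et\cap\prod_HO_C^\flat$.
\item The $A/p$-module $\Et$ is torsion free, and $W_n(\Et)^{\varphi=1}=\Z/p^n$.
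\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $b\in P$ and $\sigma_g(b)\in pO_C$ for all $g\in H$. The coefficients of the minimal polynomial of $b/p$ over $\Fr(R_\infty)$ lie in $R_n[1/p]\cap\sigma^{-1}(O_C)$ for some $n\geq1$. This intersection is $R_n$, because $(\zeta_{p^n}-1)$ is the only prime above $pR$. Since $P$ is normal, $b\in pP$. This proves injectivity modulo $(p,\xi)$.

Modulo $p$, both $\xi$ and $f$ are powers of the nonzerodivisor $\mu_{-1}$. So $(p,f)$ is a regular sequence, which gives the first claim of (1). Injectivity modulo one positive power of a nonzerodivisor implies injectivity modulo all its powers. Applying this to $\mu_{-1}$ and then to $p$, and passing to the limit, we get the rest of (1) and also (2).

A nonzero element of $A/p=(R/p)[[\mu]]$ maps to a power of $\mu$ times a unit of $O_C^\flat$. So it is a nonzerodivisor in $\Et$. By (2), idempotents of $\Et$ lie in $\Rb^\flat$. They are trivial, because $\Rb$ is a filtered union of $p$-adically complete domains. Thus $\Et^{\varphi=1}=\mathbb F_p$, and (3) follows.
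\end{proof}

\subsection{A splitting}

\begin{prop}\label{p:split}
For every layer $P$ there is an $A$-linear map $\rho\colon\Ai(P)\to A$ with $\rho(1)=1$.
\end{prop}

\begin{proof}
Write $P=\bigcup P_n$, with $P_0=R_\infty$ and increasing finite layers $P_n$ for $n\geq1$. The trace $R_{\infty,m}\to R_\infty$ is surjective, since this extension is a finite \'etale one followed by one of degree prime to $p$. By (Q2), the image of the trace $P_{n+1}\to P_0$ contains every $\zeta_{p^k}-1$. Grouping the sum into cosets shows that the same holds for $P_{n+1}\to P_n$.

The finite group $\operatorname{Gal}(P_{n+1}/P_n)$ has invariants $\widehat P_n$ on $\widehat P_{n+1}$. This is clear after inverting $p$, and $P_n/p\to P_{n+1}/p$ is injective. Its invariants on $P_{n+1}^\flat=\lim_{x\mapsto x^p}\widehat P_{n+1}$ are therefore $P_n^\flat$. Summing over the group gives an $\Ai(P_n)$-linear map $\tr\colon\Ai(P_{n+1})\to\Ai(P_n)$.

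Let $\mathfrak m=(\mu^{1/p^\infty})\subset R_\infty^\flat$. Under $P_n^\flat/\xi=P_n/p$, the element $\mu^{1/p^k}$ corresponds to $\zeta_{p^k}-1$. So the ideal $\tr(P_{n+1}^\flat)$ contains a unit multiple of $\mu^{1/p^k}$ for each $k\geq2$. As $\mathfrak m=\mathfrak m^2$, we obtain $\tr(\mathfrak mP_{n+1}^\flat)=\mathfrak mP_n^\flat$. The ideal $J_n=W(\mathfrak mP_n^\flat)$ is $p$-adically complete, with $J_n/p=\mathfrak mP_n^\flat$. Hence $\tr\colon J_{n+1}\to J_n$ is surjective.

Starting from $c_0=q^{1/p}-1\in J_0$, choose $c_n\in J_n$ with $\tr(c_{n+1})=c_n$. The maps $\Ai(P_n)\to\Ai(R_\infty)$ given by $b\mapsto\tr^n(c_nb)$ are compatible. Modulo $(p,\xi)$ one sees that $\Ai(P)$ is the completion of $\bigcup\Ai(P_n)$. So they extend to an $A$-linear map $\Ai(P)\to\Ai(R_\infty)$ sending $1$ to $q^{1/p}-1$. Compose it with the coefficient of the basis vector $q^{1/p}$ in \eqref{e:basis}.
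\end{proof}

\section{Wach modules}\label{s:wach}

\subsection{Projectivity}

\begin{lem}\label{l:fitting}
Let $S$ be $E$, $R[1/p]$ or $A[1/p]$. An ideal $I$ with $I\subset\varphi(I)S$ is $0$ or $S$. A finitely generated $S$-module $M$ with $\varphi^*M\simeq M$ is projective.
\end{lem}

\begin{proof}
In a noetherian domain of characteristic $p$ the hypothesis gives $I=I^2$, so $I$ is trivial. Now let $S=S_0[1/p]$ with $S_0=R$ or $A$, and put $I_0=I\cap S_0$. As $\varphi$ is flat, $S_0/\varphi(I_0)S_0$ is $p$-torsion free, whence $I_0\subset\varphi(I_0)S_0$. The image of $I_0$ in $S_0/p$ is thus trivial. So either $I_0=pI_0$ or $I_0+pS_0=S_0$, and $I_0$ is trivial by Nakayama's lemma. For the second claim, apply the first to the Fitting ideals of $M$.
\end{proof}

\begin{prop}\label{p:proj}
If $N$ is a Wach module, then $N[1/p]$ and $N[1/\mu]$ are projective over $A[1/p]$ and $A[1/\mu]$ respectively. The action of $\Gamma$ on $N$ is continuous.
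\end{prop}

\begin{proof}
By Lemma~\ref{l:fitting}, $N[1/p]/\mu$ is projective over $R[1/p]$, say of rank $r$. Since $N$ is free at the prime $(\mu)$, its generic rank is $r$. The $r$-th Fitting ideal $I$ of $N[1/p]$ is comaximal with $\mu$, so $[p]_q$ is invertible modulo $\varphi(I)$. The ideals $I$ and $\varphi(I)A[1/p]$ agree after inverting $[p]_q$. Hence $I\subset\varphi(I)A[1/p]$, and $I$ is the unit ideal. Thus $N[1/p]$ is projective.

The $E$-module $N[1/\mu]/p$ is projective by the same lemma, and $N$ is $p$-torsion free. So $N[1/\mu]$ is also free at the primes containing $p$.

The elements $g$ with $\chi(g)\equiv1\bmod p$ act trivially on the graded pieces of a finite filtration of $N/(p^n,\mu^n)$, and these pieces are killed by $p$. For large $c$ their $p^c$-th powers therefore act trivially on $N/(p^n,\mu^n)$. These powers generate an open subgroup of $\Gamma$.
\end{proof}

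\subsection{The representation attached to a Wach module}

\begin{prop}\label{p:etale}
Let $N$ be a Wach module of rank $r$, and $T=T(N)$.
\begin{enumerate}
\item The $\Z_p$-module $T$ is free of rank $r$, and $\At\otimes T=\At\otimes_AN$.
\item If $U\subset T/p$ is a nonzero $H$-stable subspace, then $\Et\otimes U$ contains a nonzero element of $N/p$.
\item One has $\Ai[1/\mu]\otimes T=\Ai[1/\mu]\otimes_AN$, and $G$ acts continuously on $T$.
\end{enumerate}
\end{prop}

\begin{proof}
By (Q4) and (Q3), $W_n(\Et)\otimes_AN$ has a $\varphi$-fixed basis. Lemma~\ref{l:test}(3) and passage to the limit give (1). By (Q3), $U$ comes from a subsheaf of the sheaf attached to $N[1/\mu]/p$. By (Q4), it comes from a nonzero submodule of $N[1/\mu]/p$. This gives (2).

For (3), we first show that a finitely generated $\varphi$-stable $A$-submodule $M\subset\At$ lies in $\Ai$. Fix $i$. By finite generation there is a $k$ such that the $i$-th Teichm\"uller coefficient $b_i$ of every $b\in M$ lies in $\mu^{-k}\Rb^\flat$. Applying this to $\varphi^n(b)$ gives $b_i^{p^n}\in\mu^{-k}\Rb^\flat$ for all $n$. So $b_i\in\Rb^\flat$ by Lemma~\ref{l:test}(2).

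For large $h$ the module $\mu^hN$ is $\varphi$-stable. Taking coordinates in a basis of $T$, we get $\mu^hN\subset\Ai\otimes T$. The dual $N^\vee=\Hom_A(N,A)$ inherits a Frobenius structure, and in the same way $\mu^hN^\vee\subset\Ai\otimes T^\vee$ for large $h$. Since $N[1/\mu]$ is projective, the isomorphism in (1) and its inverse are both defined over $\Ai[1/\mu]$. The continuity of the action on $T$ now follows from its continuity on $\Ai$ and on $N$.
\end{proof}

\section{Log-crystalline representations}\label{s:logcris}

\subsection{Log-crystalline period rings}

Let $\Acr$ be the $p$-adic completion of $\Ai[\xi^n/n!:n\geq1]$, and $t=\log q$. We use the coordinate description of the rings $\mathcal OA_{\textup{log-cris}}(\Rb)$ and $\mathcal OB_{\textup{log-cris}}(\Rb)$ of \cite[\S5.2.1]{AB}:
\[
\OA=\Acr[y_1,\dots,y_d]^\wedge_{\mathrm{PD}},\qquad\OB=\OA[1/t].
\]
Here $\OA$ is the $p$-adically completed divided power polynomial algebra, with
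\[
g(1-y_i)=q^{\psi_i(g)}(1-y_i),\qquad\varphi(1-y_i)=(1-y_i)^p.
\]
The elements $p$, $\mu$ and $[p]_q$ are invertible in $\Acr[1/t]$. The $\Acr$-linear derivations $\partial_i=(1-y_i)\,\partial/\partial y_i$ commute with $G$.

The structure map $\can\colon R\to\OA$ is the $O_F$-algebra map that sends $x_i$ to $[x_i^\flat]/(1-y_i)$ and reduces to $\iota$ at $y=0$. It commutes with $\varphi$, and it identifies $R[1/p]$ with $\OB^G$ (Proposition~\ref{p:inv}). Tensor products $\OB\otimes_R-$ are taken along $\can$.

\begin{defi}\label{d:logcris}
For a $p$-adic representation $V$ of $G$ put $\mathcal OD_{\textup{log-cris}}(V)=(\OB\otimes V)^G$. One calls $V$ \emph{log-crystalline} if $\OB\otimes_R\mathcal OD_{\textup{log-cris}}(V)\to\OB\otimes V$ is bijective.
\end{defi}

\subsection{Completions along $q^{p^n}=1$}

Let $P$ be a layer or $\Rb$, and $n\geq0$. Put
\[
\B_n(P)=\textstyle\lim_k\Ai(P)[1/p]/\mu_n^k,\qquad\K_n(P)=\B_n(P)[1/\mu_n].
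\]
We omit $P$ when $P=\Rb$. By Lemma~\ref{l:test}(1), we have $\Ai(P)\subset\B_n(P)\subset\B_n$. If $f$ is as in that lemma and divides a power of $\mu_n$, then
\begin{equation}\label{e:div}
\Ai(P)\cap f\B_n(P)=f\Ai(P).
\end{equation}
An element of $\Ai$ or $\K_0$ involves only countably many elements of $\Rb$. So these rings are the filtered unions of the $\Ai(P)$ and of the $\K_0(P)$ over all layers.

We have $\mu_n=\mu_{n-1}\varphi^n(\xi)$ and $\varphi^n(\xi)\equiv p\bmod\mu_{n-1}$. For $n\geq1$ this gives
\begin{equation}\label{e:crt}
\B_n(P)=\B_{n-1}(P)\times\Ai(P)[1/p]^\wedge_{\varphi^n(\xi)},
\end{equation}
and $\varphi^{-n}$ identifies the last factor with $\BdR^+(P)$. The Frobenius of $\Ai(P)$ induces isomorphisms $\Phi\colon\K_n(P)\iso\K_{n+1}(P)$ which commute with the projections. We write $\varphi$ for the endomorphism of $\K_0(P)$ given by $\Phi$ followed by the projection.

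In one factor of $\Q_p[q^{1/p}]/\mu^k=\Q_p[q^{1/p}]/\xi^k\times\Q_p[q^{1/p}]/\mu_{-1}^k$ the element $\xi$ is nilpotent, and in the other $\xi-p$ is nilpotent. Hence the $\xi^n/n!$ are bounded in the Banach algebra $\Ai[1/p]/\mu^k$. We obtain a $(\varphi,G)$-equivariant map $\Acr\to\B_0$, which sends $t$ to a unit multiple of $\mu$. Setting $y=0$ extends it to a $\varphi$-equivariant map
\[
\spe\colon\OB\to\K_0,\qquad\spe\circ\can=\iota.
\]
For $g\in G$ and $b\in\OB$ we have Taylor's formula
\begin{equation}\label{e:taylor}
g\spe(g^{-1}b)=\sum_{\nu\in\mathbb N^d}\frac{t^{|\nu|}\psi(g)^\nu}{\nu!}\spe(\partial^\nu b).
\end{equation}
Indeed, modulo $\mu^k$ both sides are bounded $\Acr$-algebra maps on $\OA$, and both send $1-y_i$ to $q^{-\psi_i(g)}$.

\subsection{The module $D$}

\begin{prop}\label{p:D}
Let $V$ be log-crystalline and $D=\mathcal OD_{\textup{log-cris}}(V)$.
\begin{enumerate}
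\item The map $\spe$ embeds $D$ in $\K_0\otimes V$, compatibly with $\varphi$, and $\K_0\otimes_RD=\K_0\otimes V$.
\item The module $D$ is finite projective over $R[1/p]$, and $\varphi^*D\iso D$.
\item The submodule $\Bh\otimes_RD\subset\K_0\otimes V$ is $G$-stable, and $G$ acts trivially on it modulo $\mu$. Elements $g$ with $\psi(g)=0$ fix $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Base change of Definition~\ref{d:logcris} along $\spe$ gives $\K_0\otimes_RD=\K_0\otimes V$. Base change along $\spe\circ\varphi$ shows that $\varphi^*D\to D$ becomes bijective over $\K_0$. For a layer $P$, the map $R[1/p]\to\K_0(P)$ has a linear retraction: extend $\rho$ to $\K_0(P)\to\Bh[1/\mu]$ and take the constant coefficient. Hence $M\to\K_0\otimes_RM$ is injective for every $R[1/p]$-module $M$.

This proves (1) and the bijectivity of $\varphi^*D\to D$. It also shows that $D$ equals any submodule which spans $\K_0\otimes V$, so $D$ is finitely generated. Lemma~\ref{l:fitting} gives (2). The $\partial_i$ preserve $D$, so (3) follows from \eqref{e:taylor} applied to elements of $D$.
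\end{proof}

\section{Wach modules associated to log-crystalline representations}\label{s:main}

In Sections~\ref{ss:key} and~\ref{ss:construct}, $T$ is a free $\Z_p$-representation of $G$ of rank $r$ with $T[1/p]$ log-crystalline. We regard $D$ as a submodule of $\K_0\otimes T$ and prove the following.

\begin{thm}\label{t:wach}
The module $N(T)=(\Bh\otimes_RD)\cap(\Ai[1/\mu]\otimes T)$ is a Wach module. The natural map $T(N(T))\to T$ is an isomorphism.
\end{thm}

\subsection{Applying linear maps to periods}\label{ss:key}

Choose a basis $(e_i)$ of $T$, finitely many generators $(d_j)$ of $D$, and an integer $h\geq0$ such that
\begin{equation}\label{e:periods}
\mu^hd_j\in\B_0\otimes T,\qquad\mu^he_i=\textstyle\sum_jb_{ij}d_j\quad\text{with }b_{ij}\in\B_0.
\end{equation}
Call a layer $P$ \emph{large} if $\B_0(P)$ contains the $b_{ij}$ and the coordinates of the $\mu^hd_j$. Then $\K_0(P)\otimes_RD=\K_0(P)\otimes T$.

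An $A$-linear endomorphism $\lambda$ of $\Ai(P)$ extends to each $\B_n(P)$ and $\K_n(P)$ by completion and localisation. We write $\lambda_D$ for the endomorphism $\lambda\otimes1$ of $\K_0(P)\otimes_RD$. If $\lambda$ has values in $A$, then $\lambda_D$ has values in $\Bh[1/\mu]\otimes_RD$. For a retraction $\rho$ as in Proposition~\ref{p:split}, the map $\rho_D$ is a projector onto this module.

\begin{prop}\label{p:key}
Let $P$ be large and let $\lambda\colon\Ai(P)\to A$ be $A$-linear. Then $\lambda_D$ maps $\Ai(P)[1/p\mu]\otimes T$ into itself, and hence into $N(T)[1/p\mu]$.
\end{prop}

We first check that such operators create no pole at $\xi$. The reason is that the Hodge filtration is defined over $L$.

\begin{lem}\label{l:poles}
Let $P$ be large and let $\lambda$ be a $\varphi^{-1}(A)$-linear endomorphism of $\Ai(P)$. Then the endomorphism $\lambda\otimes1$ of $\BdR(P)\otimes_RD$ preserves $\BdR^+(P)\otimes T$.
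\end{lem}

\begin{proof}
Note that $\lambda$ extends to $\BdR(P)$, because $\xi\in\varphi^{-1}(A)$. Using $\sigma$, consider the lattices $\Lambda=\BdR^+\otimes T$ and $\Lambda_0=\BdR^+\otimes_RD$ in $\BdR\otimes T$. The group $G_K$ fixes $D$ by Proposition~\ref{p:D}(3). So $T[1/p]$ is de Rham for $G_K$, with $D_{\mathrm{dR}}=D_K:=K\otimes_RD$. By (Q5),
\[
\Lambda=\textstyle\sum_k\xi^{-k}\BdR^+\otimes_K\Fil^kD_K.
\]
Thus $C\otimes_K\Fil^kD_K$ is the image of $\xi^k\Lambda\cap\Lambda_0$ in $\Lambda_0/\xi=C\otimes_RD$. By Proposition~\ref{p:D}(3), the group $G_L$ preserves both lattices and acts on $C\otimes_RD$ through $C$ alone. As $C^{G_L}=L$, the filtration comes from $L\otimes_RD$. Choosing an adapted basis, we find $f_1,\dots,f_r\in\Hom_R(D,L)$ and integers $k_i$ such that
\[
\Lambda=\{z:f_i(z)\in\xi^{k_i}\BdR^+\text{ for all }i\}.
\]

The group $H$ fixes $D$ and preserves $T$. By Lemma~\ref{l:test}(1), an element $\sum b_jd_j$ with $b_j\in\BdR(P)$ therefore lies in $\BdR^+(P)\otimes T$ if and only if $\sum_jf_i(d_j)\sigma_g(b_j)\in\xi^{k_i}\BdR^+$ for all $i$ and all $g\in H$. It remains to show that a condition of the form
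\begin{equation}\label{e:relation}
\textstyle\sum_j\ell_j\sigma_g(b_j)\in\xi^k\BdR^+\quad\text{for all }g\in H\qquad(\ell_j\in L)
\end{equation}
is preserved when each $b_j$ is replaced by $\lambda(b_j)$.

After multiplying by powers of $\xi$ and $p$, and changing the $b_j$ modulo $\xi^k$, we may assume that $k\geq1$, $b_j\in\Ai(P)$ and $\ell_j\in O_L$. The sums in \eqref{e:relation} then lie in $\xi^k\Ai(O_C)$. Given $n$, choose $u\in R\setminus pR$ and $r_j\in R$ with $u\ell_j\equiv r_j\bmod p^n$. By Lemma~\ref{l:test}(1) we have $\sum r_jb_j\in(p^n,\xi^k)\Ai(P)$. By linearity, $\sum r_j\lambda(b_j)$ lies in the same ideal. Since $u$ is a unit of $O_L$, we get $\sum\ell_j\sigma_g(\lambda(b_j))\in(p^n,\xi^k)\Ai(O_C)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
In this proof all period rings are those of $P$. Replacing $\lambda$ by the maps $b\mapsto\lambda(cb)$ with $c\in\Ai$, we reduce to showing that $\lambda_D(e)\in\Ai[1/p\mu]\otimes T$ for a basis vector $e=e_i$.

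\emph{Expansions.} As $\varphi^{n*}D\iso D$, there is a unique $R$-linear map $i_n\colon D\to\K_n\otimes T$ with $i_n(\varphi^nv)=\Phi^n(v)$ for $v\in D$. It induces an isomorphism $\K_n\otimes_RD\iso\K_n\otimes T$. Since $D\subset\K_0\otimes T$ is $\varphi$-equivariant, $i_{n+1}$ projects to $i_n$. Using these isomorphisms, put
\[
z_n=(\lambda\otimes1_D)(e)\in\K_n\otimes T.
\]
Then $z_0=\lambda_D(e)$, and $z_{n+1}$ projects to $z_n$. Since $\Phi^n(e)=e$, we also have
\begin{equation}\label{e:conj}
z_n=\Phi^n\big(\lambda_{n,D}(e)\big),\qquad\lambda_n=\varphi^{-n}\lambda\varphi^n\colon\Ai\to\Ai.
\end{equation}
The map $\lambda_n$ is $\varphi^{-n}(A)$-linear, and \eqref{e:periods} gives
\begin{equation}\label{e:explicit}
\mu^{2h}\lambda_{n,D}(e)=\textstyle\sum_j\lambda_n(b_{ij})\,\mu^hd_j\in\B_0\otimes T.
\end{equation}

\emph{Poles.} Put $w_n=\mu^{2h}z_n$. We have $w_0\in\B_0\otimes T$ by \eqref{e:explicit}. For $n\geq1$, Lemma~\ref{l:poles} and \eqref{e:conj} show that $z_n$ has no pole in the last factor of \eqref{e:crt}. By induction, $w_n\in\B_n\otimes T$ for all $n$.

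\emph{Denominators.} Fix $k\geq1$. Modulo $\mu^{k+2h}$, the finitely many elements $b_{ij}$ and $\mu^hd_j$ have bounded denominators, and every $\lambda_n$ preserves $\Ai$. So there is an integer $c$, \emph{independent of $n$}, such that $p^c$ times \eqref{e:explicit} lies in $(\Ai+\mu^{k+2h}\B_0)\otimes T$. Applying $\Phi^n$ gives
\[
p^c(\mu_n/\mu)^{2h}w_n\in(\Ai+\mu_n^{k+2h}\B_n)\otimes T.
\]
As $w_n\in\B_n\otimes T$, we may divide by $(\mu_n/\mu)^{2h}$ using \eqref{e:div}. We obtain $a_n\in\Ai\otimes T$ with $a_n\equiv p^cw_n\bmod\mu_n^k$.

\emph{The limit.} By \eqref{e:div} we have $a_{n+1}-a_n\in\mu_n^k\Ai\otimes T$. Since $\mu_m/\mu_n\in(p,\mu)^{m-n}$ for $m\geq n$, the $a_n$ converge, and their limit is congruent to $a_n$ modulo $\mu_n^k$ for every $n$. Dividing by $p^c$, we get $w^{(k)}\in\Ai[1/p]\otimes T$ with
\[
w^{(k)}\equiv w_n\bmod\mu_n^k\quad\text{for all }n.
\]
The coordinates of $w^{(k)}-w^{(1)}$ lie in $\bigcap_n\mu_n\Ai[1/p]$. This intersection is zero, by \eqref{e:div} and the separatedness of $\Ai$. Hence $w_0\equiv w^{(1)}\bmod\mu^k$ for all $k$. So $\mu^{2h}\lambda_D(e)=w^{(1)}$ lies in $\Ai[1/p]\otimes T$.
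\end{proof}

\subsection{The Wach module of a representation}\label{ss:construct}

\begin{proof}[Proof of Theorem \ref{t:wach}]
Put $N=N(T)$. The definition gives injections
\begin{equation}\label{e:inj}
N/\mu N\hookrightarrow D,\qquad N/pN\hookrightarrow\Et\otimes T.
\end{equation}
So $N$ satisfies condition (1) of Definition~\ref{d:wach}. Moreover $N$ is torsion free over $A$, and $N/p$ is torsion free over $A/p$ by Lemma~\ref{l:test}(3). Condition (2) follows from Proposition~\ref{p:D}(3).

\emph{Step 1: finiteness.} Let $z\in N$. By \eqref{e:periods} and \eqref{e:div} we have $\mu^hz=\sum c_ie_i$ with $c_i\in\Ai$. Choose a large $P$ with all $c_i\in\Ai(P)$, and a retraction $\rho$. Then
\[
z=\rho_D(z)=\mu^{-2h}\textstyle\sum_{i,j}\rho(c_ib_{ij})d_j.
\]
Choose $c$, independently of $z$ and $P$, with $p^cb_{ij}\in\Ai(P)+\mu^{2h+1}\B_0(P)$. This is possible by taking all the $P$ to contain one fixed large layer. The image of $z$ in $D$ then lies in $p^{-c}\sum_jRd_j$. So $N/\mu N$ is finite over $R$. Since $N$ is $\mu$-adically separated and $A$ is $\mu$-adically complete, $N$ is finite over $A$.

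\emph{Step 2: the rank.} Fix a large $P$ and a retraction $\rho$, and let $v\in D$. By density there is $z\in\Ai(P)[1/p\mu]\otimes T$ with
\[
z-v\in\mu^{h+1}\B_0(P)\otimes T\subset\mu\B_0(P)\otimes_RD.
\]
Then $\rho_D(z)\in v+\mu\Bh\otimes_RD$, and $\rho_D(z)\in N[1/p]$ by Proposition~\ref{p:key}. Hence $N[1/p]/\mu\iso D$. Completing, we get $\Bh\otimes_AN\iso\Bh\otimes_RD$. In particular $N$ has rank $r$.

\emph{Step 3: Frobenius, away from $p$.} The definition gives $\varphi(N)\subset N[1/[p]_q]$. Let $Q$ be the cokernel of the $\Gamma$-equivariant map $\varphi_N\colon(\varphi^*N)[1/[p]_q]\to N[1/[p]_q]$. Modulo $\mu$ this map is $\varphi^*D\iso D$, so $Q=\mu Q$.

Let $z\in N$, and choose a large $P$ with $z\in\Ai(P)[1/\mu]\otimes T$. Then $z=\varphi(z')$ for some $z'$ in the same module. Let $(u_\alpha)$ be a basis of $A$ over $\varphi(A)$, and write $\rho\circ\varphi=\sum_\alpha u_\alpha\,\varphi\circ\lambda_\alpha$. The maps $\lambda_\alpha\colon\Ai(P)\to A$ so defined are $A$-linear, and
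\[
z=\rho_D(\varphi z')=\textstyle\sum_\alpha u_\alpha\varphi(\lambda_{\alpha,D}z').
\]
Proposition~\ref{p:key} gives $\lambda_{\alpha,D}z'\in N[1/p\mu]$, so $Q[1/p\mu]=0$. As $Q$ is finitely generated and $Q=\mu Q$, we get $Q[1/p]=0$. Comparing ranks, we see that $\varphi_N$ is also injective.

\emph{Step 4: Frobenius, at $p$.} Choose $z_1,\dots,z_r\in N$ forming a basis over the discrete valuation ring $A_{(p)}$. Write the determinant of $\varphi_N$ in this basis as $u'/u$, with $u,u'\in A$ and $u\notin pA$. Let $\delta\in\Ai[1/\mu]$ be the determinant of $(z_i)$ with respect to $(e_i)$. It is nonzero by Step 2, and $u\varphi(\delta)=u'\delta$ in $\At$. Both $\varphi$ and multiplication by $u$ preserve the exact power of $p$ dividing an element of $\At$, the latter by Lemma~\ref{l:test}(3). Hence $u'\notin pA$, that is, $Q_{(p)}=0$.

By the snake lemma $Q[p]$ embeds in $(\varphi^*N/p)[1/\mu]$. This module is torsion free over $A/p$, because $\varphi$ is flat. So $Q[p]=0$, and $Q=0$ by Step 3. Thus $N$ is a Wach module.

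\emph{Step 5: the lattice.} The inclusion of $N$ in $\At\otimes T$ induces a $G$-equivariant map $T(N)\to T$ between free modules of rank $r$. Let $U$ be its kernel modulo $p$. Then $\Et\otimes U$ maps to zero in $\Et\otimes T$, so it contains no nonzero element of $N/p$, by \eqref{e:inj}. Proposition~\ref{p:etale}(2) gives $U=0$. Hence $T(N)\iso T$.
\end{proof}

\subsection{The categorical equivalence}\label{ss:equiv}

It remains to start from a Wach module.

\begin{prop}\label{p:converse}
Let $N$ be a Wach module and $T=T(N)$. Then $T[1/p]$ is log-crystalline. Moreover $\Bh\otimes_RD=\Bh\otimes_AN$ inside $\K_0\otimes T=\K_0\otimes_AN$, where $D=\mathcal OD_{\textup{log-cris}}(T[1/p])$.
\end{prop}

\begin{proof}
\emph{Step 1: formal solutions.} The module $\Nh=\Bh\otimes_AN$ is projective over $\Bh=R[1/p][[t]]$, and $\varphi^*\Nh\iso\Nh$. Let $\gamma_0\in\Gamma$ have $\psi=0$ and $\chi=1+p$. It is $R$-linear and acts on $t^k\Nh/t^{k+1}\Nh$ by $(1+p)^k$. So $D'=\Nh^{\gamma_0=1}$ maps isomorphically onto $\Nh/t$. Hence $\Nh=\Bh\otimes_RD'$ and $\varphi^*D'\iso D'$. An element of $\Gamma$ with $\psi=0$ commutes with $\gamma_0$ and is trivial modulo $t$, so it fixes $D'$.

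Let $\gamma_1,\dots,\gamma_d$ be the standard basis of $\Z_p^d\subset\Gamma$. The operators $\nabla_i=t^{-1}\log\gamma_i$ converge $t$-adically on $\Bh$ and on $\Nh$. They commute with one another and satisfy the Leibniz rule, and $\nabla_i\varphi=p\varphi\nabla_i$. They commute with $\gamma_0$, since $\gamma_0\gamma_i\gamma_0^{-1}=\gamma_i^{1+p}$. Thus they preserve $D'$ and $R[1/p]$. They also preserve $R$, because $\nabla_i\equiv(\gamma_i-1)/\mu\bmod t$. By continuity, $g\in\Z_p^d$ acts on $\Nh$ as $\exp(t\sum\psi_i(g)\nabla_i)$.

Adjoin variables $\beta_1,\dots,\beta_d$ with $\varphi(\beta_i)=p\beta_i$ and $g(\beta_i)=\beta_i-\psi_i(g)t$. For $v$ in $R$ or $D'$ put
\[
s(v)=\textstyle\sum_\nu\beta^\nu\nabla^\nu(v)/\nu!.
\]
By the formulas above, $s$ is multiplicative, commutes with $\varphi$ and has $\Gamma$-invariant values. With $\widehat\cC=\Bh[[\beta_1,\dots,\beta_d]]$, it gives a $(\varphi,\Gamma)$-equivariant map of finite projective modules
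\begin{equation}\label{e:formal}
\widehat\cC\otimes_{s,R}D'\longrightarrow\widehat\cC\otimes_AN,
\end{equation}
where $\Gamma$ acts on the source through $\widehat\cC$ alone. This map is bijective, because it is so modulo $(t,\beta)$.

\emph{Step 2: convergence.} Put $X_0=t/p$ and $X_i=\beta_i/p$, so that $\varphi(X_i)=pX_i$. Let
\[
\cC=R[[X_0,\dots,X_d]][1/p]\subset\widehat\cC.
\]
Since $p^k/k!\in p\Z_p$ for $k\geq1$, the ring $R[[X]]$ contains $A$ and $s(R)$, and $[p]_q$ is a unit in $\cC$. In particular $R[[X]]$ is $(\varphi,\Gamma)$-stable.

Let $M$ be a finite projective $\cC$-module with a semilinear endomorphism $\varphi$. We claim that every $\varphi$-fixed $v\in\widehat\cC\otimes M$ lies in $M$. Adding a complement on which $\varphi=0$, we may assume $M$ free. Then $v=Y\varphi(v)$ for a matrix $Y$ over $p^{-c}R[[X]]$, for some $c\geq0$. The Gauss norms of the homogeneous parts $v_k$ satisfy
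\[
|v_k|\leq\max_{j\leq k}p^{c-j}|v_j|.
\]
For $k>c$ the term $j=k$ can be dropped. By induction $|v_k|\leq p^c\max_{j\leq c}|v_j|$ for all $k$, which proves the claim.

Both $\cC\otimes_{s,R}D'$ and $\cC\otimes_AN$ have bijective linearised Frobenius. We may therefore apply the claim to the modules of homomorphisms between them, in both directions. It shows that \eqref{e:formal} and its inverse are defined over $\cC$.

\emph{Step 3: passage to $\OB$.} Define a continuous map $\phi\colon R[[X]]\to\OA$ by
\[
\phi|_R=\iota\varphi^2,\qquad\phi(X_0)=pt,\qquad\phi(X_i)=-p\log(1-y_i).
\]
It restricts to $\varphi^2$ on $A$. It is $G$-equivariant, as one checks on $A$ and on the $X_i$. We also have $\phi\circ s=\can\circ\varphi^2$ by \'etaleness, since the two maps agree on $O_F$, on the $x_i$, and at $y=0$. Base change along $\phi$, the Frobenius structure of $N$ and Proposition~\ref{p:etale}(3) now give $G$-equivariant isomorphisms
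\[
\OB\otimes_R\varphi^{2*}D'\iso\OB\otimes_A\varphi^{2*}N\iso\OB\otimes_AN=\OB\otimes T.
\]
As $D'$ is projective and $\OB^G=R[1/p]$, they identify $\varphi^{2*}D'$ with $D$. So $T[1/p]$ is log-crystalline. For $v\in D'$, the map $\spe$ sends the element $1\otimes v$ of $D$ to $\varphi^2(v)\in\Nh$. Hence $\spe(D)=D'$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem~\ref{t:wach} and Proposition~\ref{p:converse}, both functors are well defined, and $T(N(T))\iso T$ naturally. Let $N$ be a Wach module. By Propositions~\ref{p:etale}(3) and~\ref{p:converse},
\[
N(T(N))=(\Bh\otimes_AN)\cap(\Ai[1/\mu]\otimes_AN)\subset\K_0\otimes_AN.
\]
This contains $N$, compatibly with $\varphi$, $\Gamma$ and morphisms. An element $z$ of the intersection lies in $\Ai(P)[1/\mu]\otimes_AN$ for some layer $P$. For a retraction $\rho$ we then have $z=(\rho\otimes1)(z)\in N[1/\mu]$. Finally $N[1/\mu]\cap(\Bh\otimes_AN)=N$, because each $N/\mu^kN$ is $p$-torsion free. Hence $N(T(N))=N$.
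\end{proof}

\appendix

\section{Galois invariants}

The following fact is part of the standard formalism; see \cite{Bri} for the case without a divisor.

\begin{prop}\label{p:inv}
The map $\can$ induces an isomorphism $R[1/p]\iso\OB^G$.
\end{prop}

\begin{proof}
We first show that the $G$-invariants of $\widehat{\Rb}$ are $R$. If $b$ is invariant, then $\sigma(b)\in O_L$ by (Q5). Its residue lies in $\Fr(R/p)$ and is integral over $R/p$, so it lies in $R/p$. By Lemma~\ref{l:test}(1), $b\in R+p\widehat{\Rb}$. Iterating gives $b\in R$.

Next, the map $\Acr\to\prod_H\BdR^+$ is injective. Indeed, $\Acr/p$ is free over $\Ai/(p,\xi^p)$ on the elements $\xi^{pk}/(pk)!$, and likewise for $O_C$. This is the usual description of the divided power envelope of a regular element; compare \cite[Corollaire 6.1.2]{Bri}. By Lemma~\ref{l:test}(1), the map $\Acr\to\prod_H\Acr(O_C)$ is injective modulo $p$, hence injective. We conclude by (Q5).

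Now let $b\in\OB^G$. The elements $\partial^\nu b$ are also invariant. The value $b|_{y=0}$ is fixed by $H$ and by $G_K$, so $\epsilon(b):=\sigma(\spe b)$ lies in $\BdR^{G_K}=K$. By the previous paragraph, $\epsilon(b)=0$ implies $b|_{y=0}=0$. By Lemma~\ref{l:test}(1), the image of $\spe(b)$ in $\BdR(\Rb)$ lies in $\BdR^+(\Rb)$, and the same holds for every $\partial^\nu b$. Formula \eqref{e:taylor} then shows that $\theta(\spe b)$ is $G$-invariant. Thus $\epsilon(b)\in R[1/p]$.

Subtracting $\can(\epsilon(b))$, we may assume that $\epsilon(b)=0$, so that $\spe(b)=0$. Now \eqref{e:taylor} gives
\[
\textstyle\sum_\nu t^{|\nu|}\psi(g)^\nu\epsilon(\partial^\nu b)/\nu!=0\quad\text{in }K[[t]]\subset\BdR^+,\qquad\text{for all }g\in G.
\]
Since $\psi$ takes every value in $\Z_p^d$, all $\epsilon(\partial^\nu b)$ vanish. So all $\partial^\nu b$ vanish at $y=0$, and $b=0$.
\end{proof}

\end{document}
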